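\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ulJ}{\underline{\mathcal{J}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cone}{\mathrm{c}}
\newcommand{\wcdast}{{\circledast\circledast}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{lemma}{Lemma}[section]
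\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{const}[lemma]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Derived bi-duality via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minamoto proved that the derived bi-dual of a dg-module $M$ with respect to
$J$ is the homotopy limit of all morphisms from $M$ to the thick subcategory
generated by $J$. We give a short proof. The dual of the cone of such a
morphism, regarded as a spectrum, is at every level a representable functor of
the morphism. Its homotopy colimit therefore vanishes by the Yoneda lemma.

The proof uses no duality with perfect modules, no density theorem and no
filtered colimit. It also gives more: the limit may be taken over the zero
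morphisms from $M$ to $0$ and to the shifts of $J$.
\end{abstract}

\tableofcontents

\section{Introduction}

A module $J$ over a ring $R$ is also a module over
$E=\End_R(J)^{\op}$, so every $R$-module $M$ has a bi-dual and an evaluation
map
\[
M\longrightarrow \Hom_E(\Hom_R(M,J),J).
\]
For $M=R$ the target is the bi-commutator of $J$. The same construction can be
derived. For a dg-algebra $\cA$ and a dg-module $J$, put
$\cE=\RR\End_\cA(J)^{\op}$ and
\[
M^{\wcdast}=\RR\Hom_\cE(\RR\Hom_\cA(M,J),J).
\]
Dwyer, Greenlees and Iyengar \cite{DGI}, Efimov \cite{Efi}, and Porta, Shaul
and Yekutieli \cite{PSY} showed that adic completions arise as derived
bi-commutators $\cA^{\wcdast}$. Minamoto \cite{Min} then found a formula which
presents every derived bi-dual as a completion. The purpose of this paper is to
simplify its proof.

\subsection{Minamoto's formula}

Let $\langle J\rangle$ be the thick subcategory of the derived
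$\infty$-category $\cD(\cA)$ generated by $J$. Let $\langle J\rangle_{M/}$ be
the $\infty$-category of morphisms $k:M\to K$ with $K\in\langle J\rangle$, and
let $\Gamma$ be the functor $k\mapsto K$.

\begin{theorem}[{\cite[Theorem 3.4]{Min}}]\label{intro thm}
There is a canonical quasi-isomorphism
\[
M^{\wcdast}\simeq \holim_{\langle J\rangle_{M/}}\Gamma .
\]
\end{theorem}

Taking $M=\cA$ gives a formula for the derived bi-commutator. As in
\cite{Min}, we allow a dg-category over any commutative ring in place of
$\cA$, and a set of modules in place of $J$. The precise statement is
Theorem \ref{main thm}. Corollary \ref{simplicial cor} restates it in the
simplicial language of \cite{Min}.

\subsection{Bi-duality via representable functors}

We look at the cone $\cone(k)$ of $k$ instead of its target $K$. The formula
amounts to the vanishing of $\holim_k \cone(k)^{\wcdast}$, and this follows
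from the vanishing of the homotopy colimit of $\RR\Hom_\cA(\cone(k),J)$. The
$n$-th space of the spectrum underlying this complex is
\[
\Map(\cone(k),J[n])\;\simeq\;
\Map_{M/}\bigl(k,\ [\,0:M\to J[n]\,]\bigr).
\]
This is a representable functor of $k$. The colimit of a representable functor
is a point, so the colimit of our spectra is zero. Sections \ref{main sec} and
\ref{vanishing sec} carry out this argument in full.

\subsection{Relation to earlier proofs}

The proof in \cite[Sections 3.2 and 4]{Min} has two parts. The first is a
duality between $\langle J\rangle$ and the category $\Perf\cE$ of perfect
modules, which is lifted to an equivalence of comma categories. The second is a
density theorem: every $\cE$-module is the homotopy colimit of the perfect
modules over it. For this one shows that the index category is filtered, that
filtered homotopy colimits commute with cohomology, and that the resulting map
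on cohomology is bijective.

In categorical terms, the limit in Theorem \ref{intro thm} is a codensity
monad. See Leinster \cite{Lei} for the case of vector spaces, and Farjoun and
Ivanov \cite{FI} for the $\infty$-categorical theory. Lenke, Wittrock, Milius
and Urbat \cite[Theorem 4.2]{LWMU} have isolated, for ordinary categories, the
principle that a duality and a density theorem together compute a codensity
monad. The shortest proof of Theorem \ref{intro thm} that we can extract from
the literature runs their argument for $\infty$-categories and quotes
$\cD(\cE)\simeq\Ind(\Perf\cE)$. It has the same two parts as Minamoto's proof,
with the second one cited.

Our proof needs neither part. The only finiteness property it uses is that
cohomology commutes with direct sums. In particular it uses no closure property
of the index category, which is why Theorem \ref{main thm} holds for much
smaller index categories too.

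Several ingredients are not ours. Computing a bi-dual by dualizing a colimit of
Hom complexes is the method of \cite[Lemma 5.2]{Efi} and of \cite{Min}. For the
full index category, the vanishing of our colimit can also be read off from the
formula for mapping spaces in a Verdier quotient
\cite[Theorem I.3.3]{NS}, where the colimit is treated as a filtered one.
Testing a colimit of spectra level by level is a standard device of stable
homotopy theory; we recall it as the folklore reason why the spheres are dense
in spectra. What we add is the observation that the duals of the cones are
levelwise representable, and that this alone proves the formula.

\subsection*{Notations and conventions}

We fix a commutative ring $\kk$. Dg-categories are small and $\kk$-linear, and
modules are right modules. The symbols $\lim$ and $\colim$ denote limits and
colimits in $\infty$-categories, that is, homotopy limits and colimits. We
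write $\ct X$ for a constant diagram with value $X$.

\section{Preliminaries}

We list the general facts used in the proof.

\subsection{$\infty$-categories and spectra}

Let $\cS$ and $\cS_*$ be the $\infty$-categories of spaces and pointed spaces.

\medskip\noindent
{\bf $\bullet$ The Yoneda lemma.}
Let $\cU$ be an essentially small $\infty$-category and put
$h_z=\Map_\cU(-,z)$. For $G:\cU^{\op}\to\cS$ there is an equivalence
$\Map(h_z,G)\simeq G(z)$, natural in $z$, and $z\mapsto h_z$ is fully faithful
\cite[5.1.3.1, 5.5.2.1]{HTT}.

\medskip\noindent
{\bf $\bullet$ Under categories.}
For morphisms $k:M\to K$ and $\ell:M\to L$ in an $\infty$-category $\cX$, the
space $\Map_{\cX_{M/}}(k,\ell)$ is the homotopy fiber of
$k^*:\Map(K,L)\to\Map(M,L)$ over $\ell$ \cite[5.5.5.12]{HTT}.

\medskip\noindent
{\bf $\bullet$ Spectra.}
The $\infty$-category of spectra is the limit
\[
\Sp=\lim\bigl(\cdots\xrightarrow{\Omega}\cS_*\xrightarrow{\Omega}\cS_*\bigr)
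\]
\cite[Section 1.4.2]{HA}. We write $Y_n$, $n\geq0$, for the $n$-th space of a
spectrum $Y$. An object $P$ of a stable $\infty$-category defines an exact
functor $\mathrm{map}(P,-)$ to $\Sp$ with
$\mathrm{map}(P,N)_n=\Map(P[-n],N)$. An exact functor between cocomplete stable
$\infty$-categories preserves colimits if it preserves direct sums
\cite[1.4.4.1]{HA}.

\subsection{Dg-modules}

For a dg-category $\cA$, let $\cC(\cA)$ be the category of dg $\cA$-modules,
${}_\cA(X,Y)$ the Hom complex, and $a^\wedge$ the module represented by
$a\in\cA$. There are two model structures on $\cC(\cA)$ whose weak equivalences
are the quasi-isomorphisms \cite[Section 3.2]{Kel}. In the injective one the
cofibrations are the monomorphisms. In the projective one the fibrations are
the surjections, and each $a^\wedge$ is cofibrant. If $J$ is injectively
fibrant, then ${}_\cA(-,J)$ preserves quasi-isomorphisms and takes
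monomorphisms to surjections.

Inverting the quasi-isomorphisms gives a complete and cocomplete stable
$\infty$-category $\cD(\cA)$, whose homotopy category is the usual derived
category. The derived functors of a Quillen adjunction form an adjunction of
$\infty$-categories \cite[Proposition 1.5.1]{Hin}.

\section{Derived bi-duality via the Yoneda lemma}\label{main sec}

\subsection{The bi-duality functor and the main theorem}

Let $\cA$ be a dg-category and $\cJ$ a set of objects of $\cD(\cA)$, each
represented by an injectively fibrant module. Let $\langle\cJ\rangle$ be the
thick subcategory generated by $\cJ$. It is essentially small.

\begin{const}[cf.\ \cite{Efi,Min}]\label{const}
Let $\cE$ be the dg-category with an object $[J]$ for each $J\in\cJ$ and with
$\cE([I],[J])={}_\cA(J,I)$. Let $\ulJ$ be the $\cA\otimes\cE$-module
$a\otimes[J]\mapsto J(a)$. The functors
\[
{}_\cA(-,\ulJ):\cC(\cA)\rightleftarrows\cC(\cE)^{\op}:{}_\cE(-,\ulJ)
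\]
are adjoint, with unit the evaluation map. The left adjoint preserves
quasi-isomorphisms and takes monomorphisms to surjections. Hence this is a
Quillen adjunction for the injective structure on $\cC(\cA)$ and the projective
structure on $\cC(\cE)$. Its derived functors
\[
D=\RR\Hom_\cA(-,\ulJ):\cD(\cA)\rightleftarrows
\cD(\cE)^{\op}:\RR\Hom_\cE(-,\ulJ)=D'
\]
are adjoint, hence exact. The \emph{derived bi-duality functor} is $S=D'D$, and
$\epsilon:1\to S$ denotes the unit.
\end{const}

For $J\in\cJ$ put $\ev_J=\mathrm{map}([J]^\wedge,-):\cD(\cE)\to\Sp$. Then
$\pi_i\ev_J(N)=\mathrm{H}^{-i}(N([J]))$.

\begin{lemma}\label{basic lem}
\textup{(1)} The map $\epsilon_K$ is an equivalence for
$K\in\langle\cJ\rangle$.

\textup{(2)} Each $\ev_J$ preserves colimits. If $\ev_J(N)\simeq0$ for all $J$,
then $N\simeq0$.

\textup{(3)} We have $\ev_J(DX)_n\simeq\Map(X,J[n])$, naturally in
$X\in\cD(\cA)$.
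\end{lemma}

\begin{proof}
(1) By the definition of $\cE$ we have $DJ=[J]^\wedge$. This module is
projectively cofibrant, so $D'([J]^\wedge)={}_\cE([J]^\wedge,\ulJ)$. Evaluation
at $1_J$ is an isomorphism from the latter module to $J$, and its composite
with $\epsilon_J$ is the identity. So $\epsilon_J$ is an equivalence. Since $S$
is exact, the objects on which $\epsilon$ is an equivalence form a thick
subcategory.

(2) The formula for $\pi_i\ev_J$ gives the second claim, and shows that the
exact functor $\ev_J$ preserves direct sums.

(3) By adjunction,
$\Map([J]^\wedge[-n],DX)\simeq\Map(X,D'([J]^\wedge[-n]))$, and
$D'([J]^\wedge[-n])\simeq J[n]$ by the proof of (1).
\end{proof}

Fix $M\in\cD(\cA)$. Let $\langle\cJ\rangle_{M/}$ be the full subcategory of
$\cD(\cA)_{M/}$ on the morphisms $k:M\to K$ with $K\in\langle\cJ\rangle$. We
write $0_L$ for the zero morphism $M\to L$, viewed as an object of
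$\cD(\cA)_{M/}$. Let $\Gamma$ be the functor $k\mapsto K$, and let
$\kappa:\ct M\to\Gamma$ be the transformation with $\kappa_k=k$.

\begin{theorem}\label{main thm}
Let $\cU=\langle\cJ\rangle_{M/}$. More generally, let $\cU$ be any full
subcategory of $\langle\cJ\rangle_{M/}$ which contains $M\to0$ and the objects
$0_{J[n]}$ for $J\in\cJ$ and $n\geq0$. Then
\[
S(\kappa):\ct S(M)\to S\circ\Gamma
\]
exhibits $S(M)$ as the limit of $S\circ\Gamma$ over $\cU$, and
$\epsilon_\Gamma:\Gamma\to S\circ\Gamma$ is an equivalence. Consequently
\[
S(M)\simeq\lim_{\cU}\Gamma .
\]
\end{theorem}

\subsection{A proof of Theorem \ref{main thm}}

The claim about $\epsilon_\Gamma$ is Lemma \ref{basic lem}(1). Taking cones
gives a cofiber sequence
\begin{equation}\label{cofiber}
\ct M\xrightarrow{\ \kappa\ }\Gamma\longrightarrow\cone
\end{equation}
of functors $\cU\to\cD(\cA)$. The cone functor $\cD(\cA)_{M/}\to\cD(\cA)$ is
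pushout along $M\to0$. It is therefore left adjoint to composition with
$M\to0$, which is the functor $L\mapsto0_L$. By this and
Lemma \ref{basic lem}(3),
\begin{equation}\label{key}
\ev_J(D\cone(k))_n\simeq\Map(\cone(k),J[n])\simeq\Map_\cU(k,0_{J[n]}),
\end{equation}
naturally in $k\in\cU$. So every level of the diagram
$\ev_J\circ D\circ\cone:\cU^{\op}\to\Sp$ is representable. Moreover $M\to0$ is
a terminal object of $\cU$. By Proposition \ref{vanishing prop} below, this
diagram has zero colimit.

This holds for every $J$, so $\colim_{\cU^{\op}}D\circ\cone\simeq0$ by
Lemma \ref{basic lem}(2). The right adjoint $D'$ takes colimits in $\cD(\cE)$
to limits, whence
\[
\lim_\cU S\circ\cone\;\simeq\;
D'\Bigl(\colim_{\cU^{\op}}D\circ\cone\Bigr)\;\simeq\;0 .
\]
Applying the exact functors $S$ and $\lim_\cU$ to \eqref{cofiber}, we see that
$S(\kappa)$ induces an equivalence $\lim_\cU\ct S(M)\to\lim_\cU S\circ\Gamma$.
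Finally $\cU$ has a terminal object, so it is weakly contractible, and the
canonical map $S(M)\to\lim_\cU\ct S(M)$ is an equivalence.
\hfill$\square$

\section{A levelwise representable diagram of spectra has zero colimit}
\label{vanishing sec}

\begin{proposition}\label{vanishing prop}
Let $\cU$ be an essentially small $\infty$-category with a terminal object $t$,
and let $F:\cU^{\op}\to\Sp$ be a functor. Suppose that, for each $n\geq0$, the
presheaf of unpointed spaces $F_n:k\mapsto F(k)_n$ is representable. Then
$\colim F\simeq0$.
\end{proposition}

\begin{proof}
Let $Y$ be a spectrum. Since
$\Fun(\cU^{\op},\Sp)=\lim_n\Fun(\cU^{\op},\cS_*)$, we have
\[
\Map(\colim F,Y)\simeq\Map(F,\ct Y)\simeq\lim_n\Map_*(F_n,\ct Y_n),
\]
where $\Map_*$ is the space of pointed natural transformations. The $n$-th term
is a homotopy fiber of the restriction map
\[
b^*:\Map(F_n,\ct Y_n)\to\Map(\ast,\ct Y_n)
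\]
along the base point $b:\ast\to F_n$. Now $\ast\simeq h_t$ and $F_n\simeq h_z$
for some $z$. By the Yoneda lemma, $b$ comes from a morphism $u:t\to z$, and
$b^*$ is the value of the constant functor $\ct Y_n$ on $u$. Thus $b^*$ is an
equivalence and every term is contractible. Hence $\Map(\colim F,Y)$ is
contractible for all $Y$.
\end{proof}

The proof of Theorem \ref{main thm} is now complete.

\section{Complements}

\subsection{On the simplicial form of the theorem}

In \cite{Min} the theorem is stated for point-set models of the index category
and of $S$. We check that it is the same statement.

\medskip\noindent
{\bf $\bullet$ The index category.}
Let $\Map^\Delta(X,Y)$ be the simplicial set which corresponds to
$\tau^{\leq0}{}_\cA(X,Y)$ under the Dold--Kan equivalence. This makes
$\cC(\cA)$ a simplicial category. We use two standard comparisons.
\begin{enumerate}
\item[(a)] The localization $\cC(\cA)\to\cD(\cA)$ extends to the simplicial
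nerve, and $\Map^\Delta(X,L)\to\Map(X,L)$ is an equivalence when $L$ is
injectively fibrant (cf.\ \cite[Sections 1.3.1, 1.3.4 and 1.3.5]{HA}).
\item[(b)] A cone over a simplicial diagram of modules, indexed by a fibrant
simplicial category, is a homotopy limit cone if and only if the induced cone
in $\cD(\cA)$ is a limit cone. This is \cite[4.2.4.1]{HTT}, applied after a
fibrant replacement.
\end{enumerate}
The index category of \cite{Min} is the following simplicial category
$\cU^\Delta$. Its objects are the monomorphisms $k:M\to K$ with $K$ injectively
fibrant and in $\langle\cJ\rangle$. The mapping complex from $k$ to
$\ell:M\to L$ is the strict fiber over $\ell$ of
$k^*:\Map^\Delta(K,L)\to\Map^\Delta(M,L)$.

\begin{lemma}\label{index lem}
The simplicial category $\cU^\Delta$ is fibrant, and the canonical functor from
its nerve to $\langle\cJ\rangle_{M/}$ is an equivalence.
\end{lemma}

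\begin{proof}
Since $k$ is a monomorphism and $L$ is injectively fibrant,
${}_\cA(K,L)\to{}_\cA(M,L)$ is surjective. Hence $k^*$ is a Kan fibration. Its
strict fibers are thus Kan complexes and are homotopy fibers, so the functor is
fully faithful by (a). Any object of $\langle\cJ\rangle_{M/}$ is represented by
a chain map from $M$ to an injectively fibrant module. Factoring this map as a
cofibration followed by a trivial fibration gives an equivalent object which
lies in $\cU^\Delta$.
\end{proof}

\noindent
{\bf $\bullet$ The functor $S$.}
In \cite{Min} the derived functors are computed by resolving the bimodule. Let
$\ulJ\to\ulJ'$ be a quasi-isomorphism to a bimodule which is injectively
fibrant in each variable separately, and put
$S'={}_\cE({}_\cA(-,\ulJ'),\ulJ')$. The two Hom functors into $\ulJ'$ preserve
quasi-isomorphisms, so they induce an adjunction between $\cD(\cA)$ and
$\cD(\cE)^{\op}$. The map ${}_\cA(X,\ulJ)\to{}_\cA(X,\ulJ')$ is a
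quasi-isomorphism for all $X$, because both bimodules are fibrant in the
$\cA$-variable. So the left adjoint is $D$. By uniqueness of adjoints, $S'$ and
its evaluation map induce $S$ and $\epsilon$.

Theorem \ref{main thm}, Lemma \ref{index lem} and (b) now give the following.

\begin{corollary}[{\cite[Theorem 3.4]{Min}}]\label{simplicial cor}
For every dg $\cA$-module $M$, the cone
$S'(\kappa):\ct S'(M)\to S'\circ\Gamma$ exhibits $S'(M)$ as a homotopy limit
over $\cU^\Delta$, and $\Gamma\to S'\circ\Gamma$ is an objectwise
quasi-isomorphism. Hence $S'(M)\simeq\holim_{\cU^\Delta}\Gamma$.
\end{corollary}

\begin{remark}
The hypothesis of \cite{Min} that the evaluation map of $M$ be a cofibration is
not needed. Local cofibrancy of $\cA$ and $\cE$ is used there to make the
resolution $\ulJ'$ fibrant in each variable. It is automatic over a field, but
it can fail for $\cE$ in general: take $\cA=\kk=\mathbb{Z}$ and $J=\mathbb{Q}$.
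This bears only on whether a particular strict formula computes the derived
bi-dual. Theorem \ref{main thm} concerns the derived bi-dual itself and needs
no such condition.
\end{remark}

\subsection{On smaller index categories}

The smallest $\cU$ allowed in Theorem \ref{main thm} contains zero morphisms
only. It still remembers $M$, through its mapping spaces
\[
\Map_\cU(0_K,0_L)\simeq\Map(K\oplus M[1],L).
\]
The shifts cannot be omitted. Let $\cA=\kk$ be a field, $J=\kk$ and $M=\kk[1]$.
Then $\Map(M,J)$ is contractible, so $M\to0$ is initial among the morphisms
from $M$ to $0$ or $J$. The limit of $\Gamma$ over these morphisms is therefore
$0$, whereas $S(M)\simeq M$ by Lemma \ref{basic lem}(1).

\begin{thebibliography}{99}

\bibitem{DGI}
W.~G. Dwyer, J.~P.~C. Greenlees and S. Iyengar,
\emph{Duality in algebra and topology},
Adv. Math. 200 (2006), 357--402.

\bibitem{Efi}
A.~I. Efimov,
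\emph{Formal completion of a category along a subcategory},
arXiv:1006.4721.

\bibitem{FI}
E. Dror Farjoun and S.~O. Ivanov,
\emph{Bousfield--Kan completion as a codensity $\infty$-monad},
arXiv:2507.08414.

\bibitem{Hin}
V. Hinich,
\emph{Dwyer--Kan localization revisited},
Homology Homotopy Appl. 18 (2016), 27--48.

\bibitem{Kel}
B. Keller,
\emph{On differential graded categories},
International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006,
151--190.

\bibitem{Lei}
T. Leinster,
\emph{Codensity and the ultrafilter monad},
Theory Appl. Categ. 28 (2013), 332--370.

\bibitem{LWMU}
F. Lenke, N. Wittrock, S. Milius and H. Urbat,
\emph{Codensity monads via density and duality},
arXiv:2509.26197 (extended version of a STACS 2026 paper).

\bibitem{HTT}
J. Lurie,
\emph{Higher Topos Theory},
Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA}
J. Lurie,
\emph{Higher Algebra}, version of September 2017.

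\bibitem{Min}
H. Minamoto,
\emph{Derived bi-duality via homotopy limit},
arXiv:1210.5582.

\bibitem{NS}
T. Nikolaus and P. Scholze,
\emph{On topological cyclic homology},
Acta Math. 221 (2018), 203--409.

\bibitem{PSY}
M. Porta, L. Shaul and A. Yekutieli,
\emph{Completion by derived double centralizer},
Algebr. Represent. Theory 17 (2014), 481--494.

\end{thebibliography}

\end{document}
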